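\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\map}{\dashrightarrow}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The characteristic foliation on singular divisors]{The characteristic foliation on singular divisors in hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

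We work over the complex numbers. A hyperk\"ahler manifold is a simply connected projective manifold $X$ whose holomorphic $2$-forms are the multiples of a symplectic form $\sigma$. We write $2n$ for its dimension and $q$ for its Beauville--Bogomolov form. On the regular locus of a prime divisor $D\subset X$, the kernel of $\sigma$ is a foliation by curves, the \emph{characteristic foliation}. The problem is to determine the Zariski closure of a very general leaf.

For \emph{smooth} $D$ and $n\ge 2$ the answer is known. Hwang and Viehweg \cite{HV10} showed that the leaves are not all algebraic if $D$ is of general type, and Amerik and Campana \cite{AC17} extended this to all non-uniruled $D$. Campana conjectured that a very general leaf is Zariski dense when $q(D)>0$. After work of Amerik and Guseva in dimension four \cite{AG18}, this was proved by Abugaliev \cite{Abu21}, who also treated smooth divisors pulled back from the base of a Lagrangian fibration \cite{Abu19}. These results, and the question of what happens on singular divisors, are discussed in the survey \cite{AH24}. For singular $D$, the leaves have been described when $D$ is uniruled \cite{Dru11} and when $D$ lies over the discriminant of a Lagrangian fibration \cite{HO09}.

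We show that the answer depends only on the sign of $q(D)$ as soon as $D$ is $\bQ$-factorial. The divisor need not be nef, and its singularities need not be log canonical.

\begin{theo}\label{theo:main}
Let $X$ be a hyperk\"ahler manifold of dimension $2n\ge 4$, and let $D\subset X$ be a prime divisor which is normal and $\bQ$-factorial. Let $L$ be the Zariski closure of the leaf of the characteristic foliation through a very general point of $D$.
\begin{enumerate}
\item If $q(D)>0$, then $L=D$. Only finitely many prime divisors of $D$ are invariant under the foliation, and none is if $D$ is ample.
\item If $q(D)=0$ and $D$ has Iitaka dimension $n$, then $L$ is a Lagrangian subvariety. It is a component of a fibre of the rational Lagrangian fibration defined by the multiples of $D$.
\item If $q(D)<0$, then $L$ is a rational curve.
\end{enumerate}
\end{theo}

The third assertion is due to Boucksom and Druel, and is included for completeness. The hypothesis on the Iitaka dimension in the second is automatic by the log abundance theorem of the recent preprints \cite{OAI26,HJL26}. We do not use that theorem.

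\begin{coro}\label{coro:codim}
The conclusions of Theorem \ref{theo:main} hold for every prime divisor $D$ whose singular locus has codimension at least $4$ in $D$. In particular, Campana's conjecture holds for all divisors with isolated singularities when $\dim X\ge 6$.
\end{coro}

Without $\bQ$-factoriality the conjecture fails, already for the mildest singularities. In particular $4$ cannot be replaced by $3$ in the corollary.

\begin{prop}\label{prop:example}
For every $g\ge 3$ there are a hyperk\"ahler fourfold and an ample prime divisor $D$ on it with $q(D)=2g-4$, whose only singularities are ordinary double points, and on which no leaf of the characteristic foliation is Zariski dense.
\end{prop}

We do not classify the divisors which are not $\bQ$-factorial and have no dense leaf.

In the smooth case, Abugaliev uses the Lefschetz hyperplane theorem to extend the class of an invariant divisor of $D$ to $X$, and observes that the extension is $q$-orthogonal to $D$. We keep this last step. In place of the hyperplane theorem we compare the signature of the intersection form on $H^{2,2}(X)$ with the Hodge index theorem on a divisor in $D$. For this we need the multiples of $D$ to have no base locus in codimension two, and we prove the following statement on the way.

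\begin{prop}\label{prop:model}
Let $X$ and $D$ be as in Theorem \ref{theo:main}, with $q(D)\ge 0$. There is a birational map $\phi:X\map X'$ to a hyperk\"ahler manifold, which is an isomorphism outside closed subsets of codimension at least $3$ in $X$ and $X'$, such that $\phi_*D$ is nef. If $\dim X=4$, then $D$ itself is nef.
\end{prop}

\section{A Lefschetz property for Cartier divisors}

In this section $X$ is any projective manifold of dimension $d\ge 4$. We first fix some notation, and then prove a substitute for the Lefschetz hyperplane theorem.

\subsection{Some notation}
Cohomology has real coefficients, and $H^{p,p}(X)$ denotes the space of real classes of type $(p,p)$. We use the same letter for a divisor and for its class.

Let $i:D\hookrightarrow X$ be a prime divisor, possibly singular. For $\beta\in H^2(D)$, let $i_*\beta\in H^4(X)$ be the Poincar\'e dual of the image of $\beta\cap[D]$. If $\beta$ is the class of a $\bQ$-Cartier divisor $G$ on $D$, then $i_*\beta$ is the cycle class $[G]$. We have
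\begin{equation}\label{eq:gysin}
i_*i^*\alpha=D\cdot\alpha\qquad\text{and}\qquad i^*i_*\beta=i^*D\cdot\beta .
\end{equation}
To see this, take an open neighbourhood $W$ of $D$ which deformation retracts onto $D$, and let $\tau\in H^2(W,W\setminus D)$ be the class of $D$. The class $\beta$ extends to $W$, and $i_*\beta$ is the image of $\beta\cdot\tau\in H^4(W,W\setminus D)=H^4(X,X\setminus D)$.

\subsection{Classes of Cartier divisors}
The use of Hodge theory on the ambient manifold together with \eqref{eq:gysin} goes back to Hartshorne's proof of Barth's theorem \cite{Har74}.

\begin{prop}\label{prop:lefschetz}
Let $D\subset X$ be a prime divisor. Assume that
\begin{enumerate}
\item multiplication by $D$ is injective on $H^{1,1}(X)$, and
\item $i^*D\cap[D]=a[Z]$ in the homology of $D$, where $a>0$ and $Z\subset D$ is an irreducible subvariety of dimension $d-2$.
\end{enumerate}
Then for every $\bQ$-Cartier divisor $G$ on $D$ there is $\alpha\in H^{1,1}(X)$ with $[G]=D\cdot\alpha$ in $H^4(X)$.
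\end{prop}

\begin{proof}
Let $H$ be an ample divisor and put $h:=\dim H^{1,1}(X)$. Consider the quadratic form
$$\Phi(\gamma):=\int_X\gamma^2\cdot H^{d-4}$$
on $H^{2,2}(X)$. The Lefschetz decomposition
$$H^{2,2}(X)=H^{2,2}_{\rm prim}\oplus H\cdot H^{1,1}_{\rm prim}\oplus\bR\, H^2$$
is orthogonal for $\Phi$. By the Hodge--Riemann relations, $\Phi$ is positive definite on the sum of the first and third summands, which has codimension $h-1$. Hence a subspace on which $\Phi\le 0$ has dimension at most $h-1$.

Let $V\subset H^2(D)$ be spanned by $i^*H^{1,1}(X)$ and the class of $G$. Then $i_*V\subset H^{2,2}(X)$. Put
$$M:=\Bigl\{\beta\in V\ \Big|\ \int_Z\beta\cdot H^{d-3}=0\Bigr\},$$
so that $V=M\oplus\bR\, i^*H$. For $\beta\in V$, the projection formula and \eqref{eq:gysin} give
$$\Phi(i_*\beta)=\int_D\beta^2\cdot D\cdot H^{d-4}=a\int_Z\beta^2\cdot H^{d-4}.$$
On a resolution of $Z$, the class $\beta$ has type $(1,1)$ and $H$ is nef and big. The Hodge index theorem therefore gives $\Phi\le 0$ on $i_*M$, and so $\dim i_*M\le h-1$.

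The classes $\alpha\in H^{1,1}(X)$ with $i^*\alpha\in M$ form a hyperplane $N$. The space $i_*M$ contains $D\cdot N$, which has dimension $h-1$ by the first assumption. Thus $i_*M=D\cdot N$, and $i_*V=D\cdot H^{1,1}(X)$.
\end{proof}

\section{Flops and $\bQ$-factorial divisors}

We recall what we need about hyperk\"ahler manifolds and their contractions, and then prove Proposition \ref{prop:model}. From now on $X$ is a hyperk\"ahler manifold of dimension $2n\ge 4$.

\subsection{The Beauville--Bogomolov form}\label{bb}
We refer to \cite{Huy99}. The form $q$ has signature $(1,h^{1,1}-1)$ on $H^{1,1}(X)$. This space is orthogonal to $\sigma$ and $\bar\sigma$, and we have $q(\sigma)=0$ and $q(\sigma,\bar\sigma)>0$. A birational map between hyperk\"ahler manifolds induces an isomorphism of Hodge structures on $H^2$ which preserves $q$.

The Fujiki relation says that $\int_X\alpha_1\cdots\alpha_{2n}$ is a fixed positive multiple of $\sum\prod q(\alpha_j,\alpha_k)$, the sum being over the partitions of $\{1,\dots,2n\}$ into pairs. For $\delta,\alpha,\eta\in H^{1,1}(X)$ it gives, with positive constants $c_1,c_2,c_3$,
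\begin{align}
\int_X\delta\cdot\alpha\cdot(\sigma\bar\sigma)^{n-1}&=c_1\,q(\delta,\alpha),\label{eq:f1}\\
\int_X\delta^{2n-1}\cdot\alpha&=c_2\,q(\delta)^{n-1}q(\delta,\alpha),\label{eq:f2}\\
\int_X\delta^{n}\cdot\alpha\cdot\eta^{n-1}&=c_3\,q(\delta,\eta)^{n-1}q(\delta,\alpha)\qquad\text{if }q(\delta)=0.\label{eq:f3}
\end{align}
It also shows that a nonzero nef class has numerical dimension $2n$ if its square is positive, and $n$ if its square is zero. Finally, the product $\operatorname{Sym}^2H^2(X)\to H^4(X)$ is injective \cite{Ver96}.

\subsection{Symplectic contractions}
We use two known results.

\begin{theo}[\cite{Wie03}, see also \cite{Kal06}]\label{theo:wierzba}
Let $c:X\to Y$ be a birational morphism onto a normal projective variety, and let $P$ be an irreducible component of $\Exc(c)$, of codimension $k$ in $X$. Then $\dim c(P)=2n-2k$. At a general point $x\in P$, the $\sigma$-orthogonal of $T_xP$ is the tangent space to the fibre of $P\to c(P)$.
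\end{theo}

In particular $\sigma$ has rank $\dim c(P)$ on $T_xP$.

\begin{theo}[{\cite[Theorem 1.1]{WW03}}]\label{theo:ww}
Let $X_0\to Y_0$ be a small projective birational morphism from a smooth quasi-projective symplectic fourfold onto a normal variety. Then every fibre of positive dimension is isomorphic to $\bP^2$ and has normal bundle $\Omega^1_{\bP^2}$.
\end{theo}

\begin{defi}
A closed subset $T\subset X$ is \emph{thin} if $\sigma^{n-2}$ restricts to zero on the regular locus of each irreducible component of $T$. For $n=2$ this means that $T$ is empty.
\end{defi}

\begin{rema}\label{rema:thin}
On a subspace of codimension $k$, a symplectic form has rank at least $2n-2k$. So a thin set has codimension at least $3$. An irreducible subvariety $T_1$ of a thin set $T$ is thin. Indeed, $\sigma^{n-2}$ pulls back to zero on a resolution of a component of $T$ containing $T_1$, and some subvariety of this resolution dominates $T_1$.
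\end{rema}

\begin{lemm}\label{lemm:codim2}
Let $c:X\to Y$ be a small birational morphism onto a normal projective variety, and let $D\subset X$ be a prime divisor such that $-D$ is $c$-ample. Assume that $D\setminus T$ is normal and $\bQ$-factorial for some thin set $T$. Then $\Exc(c)$ has codimension at least $3$.
\end{lemm}

\begin{proof}
Suppose that $\Exc(c)$ has a component $P$ of codimension $2$. It lies in $D$, because it is covered by curves on which $D$ is negative. By Theorem \ref{theo:wierzba}, $c(P)$ has dimension $2n-4$.

We first show that $T$ misses the general fibre of $P\to c(P)$. Let $\tilde P$ be a resolution of $P$, and let $\tilde P\to R\to c(P)$ be the Stein factorization. Over a dense open subset of $R$ the first map is smooth, and the vertical vectors lie in the kernel of the closed form $\sigma$. There $\sigma$ is the pull-back of a $2$-form on $R$, which is generically nondegenerate. Hence $\sigma^{n-2}$ is nonzero on every subvariety of $\tilde P$ which dominates $R$, and so on every subvariety of $P$ which dominates $c(P)$. By Remark \ref{rema:thin}, $T\cap P$ does not dominate $c(P)$.

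Next we make the usual reduction to dimension four. Let $Y_0\subset Y$ be the intersection of $2n-4$ general very ample divisors, and put $X_0:=c^{-1}(Y_0)$. By Bertini's theorem $Y_0$ is normal, $X_0$ is a smooth fourfold, and $X_0\to Y_0$ is small. The set $Y_0\cap c(P)$ consists of finitely many general points of $c(P)$, at which the intersection is transverse. Let $y$ be one of them, let $S$ be a component of the surface $P\cap c^{-1}(y)$, and let $x$ be a general point of $S$. Then $S\cap T=\emptyset$ and
\begin{equation}\label{eq:transverse}
T_xX_0\cap T_xP=T_xS=(T_xP)^\perp,\qquad T_xX_0+T_xP=T_xX .
\end{equation}
Let $u\in T_xX_0$ be orthogonal to $T_xX_0$. It is orthogonal to $T_xS$, so it lies in $T_xP$, and hence in $T_xS$. It is then orthogonal to $T_xP$ as well, and \eqref{eq:transverse} gives $u=0$. Thus the section $\sigma^2$ of $K_{X_0}$ does not vanish at $x$. By adjunction $K_{X_0}$ is the pull-back of a line bundle on $Y_0$, so this section is pulled back from $Y_0$. It follows that $X_0$ is symplectic over a neighbourhood of $y$. By Theorem \ref{theo:ww}, we have $c^{-1}(y)=S\simeq\bP^2$ and $N_{S/X_0}\simeq\Omega^1_{\bP^2}$. Note that $P\cap X_0$ coincides with $S$ near $S$.

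Since $D\setminus T$ is normal, $D$ is smooth at the general point of $P$. By \eqref{eq:transverse}, the divisor $D_0:=D\cap X_0$ of $X_0$ is smooth at $x$. The differential of its equation is therefore a nonzero section $s$ of
$$N^*_{S/X_0}\otimes\cO_S(D)\simeq T_{\bP^2}(-e),$$
where $e\ge 1$ because $-D$ is $c$-ample. The Euler sequence shows that $e=1$ and that $s$ vanishes at exactly one point $z$.

Near $z$, let $u_1=u_2=0$ be equations of $S$ in $X_0$, and write the equation of $D_0$ as $a_1u_1+a_2u_2=0$. The components of $s$ are the restrictions of $a_1$ and $a_2$ to $S$. So the germ
$$\Sigma:=\{a_1=a_2=0\}\subset D_0$$
has dimension at least $2$ and meets $P$ only at $z$. But $z\notin T$, so a multiple of $P$ is Cartier on $D$ at $z$. Its local equation cuts out the single point $z$ on $\Sigma$, which contradicts Krull's principal ideal theorem.
\end{proof}

\subsection{The minimal model program}\label{mmp}
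Let $D\subset X$ be a prime divisor with $q(D)\ge 0$. As in \cite[\S 4]{Dru11}, we choose a rational $\varepsilon>0$ such that $(X,\varepsilon D)$ is klt, and run a minimal model program for $K_X+\varepsilon D\sim_{\bQ}\varepsilon D$.

Suppose that it has reached a hyperk\"ahler manifold $X_j$, on which the strict transform $D_j$ of $D$ is not nef. Let $c_j:X_j\to Y_j$ be the contraction of a $D_j$-negative extremal ray. Its exceptional locus lies in $D_j$. If $D_j$ were contracted, \eqref{eq:f2} would make it orthogonal to the pull-back of an ample divisor on $Y_j$, which has positive square, and we would get $q(D)<0$. So $c_j$ is small.

Its flip $c_j^+:X_{j+1}\to Y_j$ exists by \cite[Corollary 1.4.1]{BCHM10}. It is a flop, and $X_{j+1}$ is smooth by \cite[Corollary 1]{Nam06}, hence hyperk\"ahler. The exceptional loci of $c_j$ and $c_j^+$ have the same image, namely the locus where the image of $D_j$ is not $\bQ$-Cartier. The induced map $\phi_j:X_j\map X_{j+1}$ is an isomorphism between their complements.

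Every log minimal model program on a hyperk\"ahler manifold terminates (\cite{LP16}, see also \cite{MZ13}). We thus obtain $\phi:X\map X'$ with $D':=\phi_*D$ nef.

\begin{proof}[Proof of Proposition \ref{prop:model}]
We show by induction on $j$ that there is a thin set $T_j\subset X_j$ whose complement is mapped isomorphically onto an open subset of $X$. Take $T_0=\emptyset$, and assume that $T_j$ has been constructed. Then $D_j\setminus T_j$ is normal and $\bQ$-factorial. By Lemma \ref{lemm:codim2} and Theorem \ref{theo:wierzba}, the image of $\Exc(c_j)$ has dimension at most $2n-6$. By Theorem \ref{theo:wierzba} again, $\Exc(c_j^+)$ is thin. We take for $T_{j+1}$ the union of $\Exc(c_j^+)$ and the closure of $\phi_j(T_j\setminus\Exc(c_j))$.

In particular all the sets $\Exc(c_j)$ and $\Exc(c_j^+)$ have codimension at least $3$, which proves the first assertion. If $n=2$, then $2n-6<0$, so there is no flop and $D$ is nef.
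\end{proof}

\begin{rema}
That the earlier flops miss the general fibre of a later contraction is also the main point in \cite[\S 4]{Dru11}. There the contraction is divisorial, and the argument uses uniruledness instead of the rank of $\sigma$.
\end{rema}

\section{The characteristic foliation}

We now combine the two previous sections to restrict the invariant divisors, and deduce the remaining statements of the introduction.

\begin{defi}
Let $D\subset X$ be a normal prime divisor. Its characteristic foliation is $\cF:=T_D^\perp\subset T_D$, defined on the regular locus of $D$. A prime divisor $G\subset D$ is \emph{invariant} if $\cF$ is tangent to $G$ at its general point. A \emph{first integral} is a rational function on $D$ whose differential vanishes on $\cF$.
\end{defi}

The components of a general level set of a nonconstant first integral are invariant. The first integrals form a field. By a theorem of Bonnet \cite{Bon06}, its transcendence degree over $\bC$ is the codimension in $D$ of the Zariski closure of the leaf through a very general point.

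Let $D$ be as in part (1) or part (2) of Theorem \ref{theo:main}, and let $\phi:X\map X'$ be given by Proposition \ref{prop:model}. The nef divisor $D'=\phi_*D$ has equal Iitaka and numerical dimensions. It is therefore semiample, by Kawamata's theorem \cite{Kaw85,Fuj11} applied to the klt pair $(X',\varepsilon D')$. Write $mD'\sim f^*A$, where $f:X'\to B$ is a morphism with connected fibres onto a normal variety and $A$ is very ample.

If $q(D)>0$, then $f$ is birational. If $q(D)=0$, then $\dim B=n$, and every irreducible component of every fibre of $f$ is Lagrangian by Matsushita's theorem \cite{Mat99,Mat00}. In both cases
\begin{equation}\label{eq:image}
\dim f(D')=\dim B-1 .
\end{equation}
Indeed, for an ample divisor $H$ on $X'$, the number $D'\cdot(f^*A)^k\cdot H^{2n-1-k}$ is nonzero exactly when $k+1\le\dim B$.

\begin{prop}\label{prop:invariant}
Let $G\subset D$ be an invariant prime divisor, and let $G'\subset D'$ be its strict transform.
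\begin{enumerate}
\item If $q(D)>0$, then $G'\subset\Exc(f)$.
\item If $q(D)=0$, then $G'$ does not dominate $f(D')$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $U$ be a common open subset of $X$ and $X'$ whose complements have codimension at least $3$. Every prime divisor of $D$ meets $U$, so $G'$ is well defined.

We check the assumptions of Proposition \ref{prop:lefschetz} for $D\subset X$. The first holds because $\operatorname{Sym}^2H^2(X)$ injects into $H^4(X)$. For the second, let $D_1\in|mD|$ be the strict transform of the pull-back of a general member of $|A|$. All components of $D_1\cap D$ meet $U$. If $\dim f(D')\ge 2$, then $D_1\cap D$ is irreducible, by Bertini's theorem applied to $D\cap U\to B$. Otherwise \eqref{eq:image} gives $n=2$ and $q(D)=0$. Then $X=X'$, and $D_1\cap D$ is a sum of general fibres of the Stein factorization of $D\to f(D)$. These fibres are irreducible because $D$ is normal, and they are all homologous. The second assumption holds in either case.

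Since $G$ is $\bQ$-Cartier on $D$, we get $[G]=D\cdot\alpha$ for some $\alpha\in H^{1,1}(X)$. Restriction to $U$ gives isomorphisms $H^k(X)\simeq H^k(U)\simeq H^k(X')$ for $k\le 4$, compatible with products and cycle classes. Hence
$$[G']=D'\cdot\alpha'\qquad\text{with }\alpha'\in H^{1,1}(X').$$

The variety $G'$ has dimension $2n-2$, and the restriction of $\sigma$ to it has $\cF$ in its kernel. So $\sigma^{n-1}$ vanishes on $G'$, and \eqref{eq:f1} gives
$$c_1\,q(D',\alpha')=\int_{G'}(\sigma\bar\sigma)^{n-1}=0 .$$
If $q(D)>0$, then \eqref{eq:f2} gives $G'\cdot D'^{\,2n-2}=0$, so $G'$ is contracted by $f$. If $q(D)=0$, then \eqref{eq:f3} gives $G'\cdot D'^{\,n-1}\cdot H^{n-1}=0$ for an ample divisor $H$, so $\dim f(G')\le n-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Assume $q(D)>0$. By \eqref{eq:image}, $D'$ is not contained in $\Exc(f)$. By Proposition \ref{prop:invariant}, the strict transform of an invariant prime divisor is one of the finitely many components of $D'\cap\Exc(f)$. If $D$ is ample, then $X'=X$ and $\Exc(f)$ is empty. A nonconstant first integral would give infinitely many invariant divisors. So every first integral is constant, and $L=D$.

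Assume that $q(D)=0$ and that $D$ has Iitaka dimension $n$. Put $\Delta:=f(D')$. By \eqref{eq:image}, a component $F$ of a general fibre of $D'\to\Delta$ has dimension $n$. It is thus a component of a fibre of $f$, and is Lagrangian. At its general point we have $T_{D'}^\perp\subset T_F^\perp=T_F$. The elements of $\bC(\Delta)$ are therefore first integrals. If some first integral were transcendental over $\bC(\Delta)$, its general level set would dominate $\Delta$, against Proposition \ref{prop:invariant}. So the field of first integrals has transcendence degree $n-1$, and $\dim L=n$. The strict transform of $L$ lies in a fibre of $f$, hence is a component of that fibre.

Finally, if $q(D)<0$, then $D$ is uniruled by \cite[Theorem 4.5 and Proposition 4.7]{Bou04}. On a uniruled divisor the general leaves have rational curves as closures, by \cite[\S 4]{Dru11}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:codim}]
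A local complete intersection which is regular in codimension $3$ is normal, and it is locally factorial by Grothendieck's theorem \cite[Expos\'e XI, Corollaire 3.14]{Gro68}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:example}]
Let $S\subset\bP^g$ be a K3 surface of degree $2g-2$ which contains no line, and let $X=S^{[2]}$. Sending a subscheme to the line it spans defines a finite morphism $\psi$ from $X$ to the Grassmannian of lines in $\bP^g$. The pull-back of the Pl\"ucker class is $H-\delta$, where $H$ is induced by the hyperplane class of $S$ and $2\delta$ is the divisor of nonreduced subschemes. It is ample, and $q(H-\delta)=2g-4$.

Let $\Lambda\subset\bP^g$ be a general linear subspace of codimension $2$. The lines meeting $\Lambda$ form a Schubert divisor. It is smooth away from the lines contained in $\Lambda$. These form a smooth subvariety of codimension $4$ in the Grassmannian, along which the divisor has local equation $x_1x_2-x_3x_4=0$. By Kleiman's transversality theorem, $\psi$ is transverse to both strata. The inverse image $D$ of the Schubert divisor is therefore smooth except for ordinary double points, one for each pair of points of $S\cap\Lambda$. Being ample and normal, it is prime.

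Let $(C_t)_{t\in\bP^1}$ be the pencil of sections of $S$ by the hyperplanes containing $\Lambda$. A line meets $\Lambda$ if and only if it lies in one of these hyperplanes. So $D$ is the union of the surfaces $C_t^{[2]}$, which are the level sets of a rational function $t$ on $D$, defined away from the double points. For general $t$ the surface $C_t^{[2]}$ is Lagrangian, because the $2$-form of $S$ vanishes on the curve $C_t$. It is therefore invariant. Hence $t$ is a nonconstant first integral, and every leaf lies in one of its level sets.
\end{proof}

\begin{rema}
The threefolds $D$ just constructed are terminal and have ample canonical divisor. So in Theorem \ref{theo:main} one cannot replace $\bQ$-factoriality by the assumption that $D$ is terminal and of general type.
\end{rema}

\end{document}
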